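\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The non-ML-maximal locus is the bad locus]{A Short Proof that the
Non-ML-Maximal Locus is the Bad Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

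\begin{abstract}
Jiang, Kohn and Winter proved that two families of linear spaces of symmetric
matrices have the same Zariski closure: those whose maximum likelihood degree is
less than the degree of their reciprocal variety, and those onto which the
positive semidefinite cone has a non-closed projection. We give a short,
self-contained proof. Both closures consist of the spaces that contain independent
matrices $X,B$ and are annihilated by a non-zero matrix $Y$ with $XY=0$ and
$YBY=0$. The decomposition into coisotropic hypersurfaces also follows from this
description.
\end{abstract}

\maketitle

\section{Introduction}

A linear space $\cL$ of symmetric matrices defines a Gaussian statistical model,
whose concentration matrices are the positive definite elements of $\cL$. The
algebraic complexity of fitting this model to data is measured by its
\emph{maximum likelihood degree} (\emph{ML-degree}). For generic $\cL$, Sturmfels
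and Uhler identified this number with the degree of the variety of inverses of
matrices in $\cL$~\cite{SU}. For special $\cL$ it can be smaller.

The same space also defines a family of semidefinite programs, and for special
$\cL$ strong duality can fail in this family~\cite{Pat}. Jiang, Kohn and
Winter~\cite{JKW} discovered that the two kinds of degeneration determine the same
subvariety of the Grassmannian. The purpose of this note is to give a simpler
proof of their theorem.

\subsection{Main results}
Let $\SSS^n$ be the space of complex symmetric $n\times n$ matrices and
$\SSS^n_+$ the cone of real positive semidefinite ones. Throughout,
$1\le k\le\binom{n+1}{2}$ and $\cL\in\Gr(k,\SSS^n)$. Consider the projection
\[
\pi\colon \SSS^n\longrightarrow \cL^*,\qquad \pi(Z)(X)=\tr(XZ),
\]
whose kernel is the \emph{annihilator} $\cL^\perp$. The space $\cL$ is
\emph{regular} if it contains an invertible matrix. In that case $\cL^{-1}$
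denotes the Zariski closure of the set of inverses of its invertible elements, and
$\PP\cL^{-1}$ is its \emph{reciprocal variety}. A regular space is
\emph{ML-maximal} if its ML-degree is $\deg\PP\cL^{-1}$, and
\emph{non-ML-maximal} otherwise.

\begin{thm}[\cite{MSUZ,JKW}]\label{thm:criterion}
If $\cL$ is regular, then its ML-degree is at most $\deg\PP\cL^{-1}$, with
equality exactly when $\cL^{-1}\cap\cL^\perp=\{0\}$.
\end{thm}

We call $\cL$ \emph{real} if it is spanned by its set $\cL_\RR$ of real elements.
A real space is \emph{bad} if $\pi(\SSS^n_+)$ is not closed in $\cL_\RR^*$. Let
$\NM_{k,n}$ and $\Bad_{k,n}$ be the Zariski closures in $\Gr(k,\SSS^n)$ of the
sets of non-ML-maximal spaces and of bad spaces, respectively.

We compare both with a third set. A \emph{witness} for $\cL$ is a triple $(X,B,Y)$
of linearly independent matrices $X,B\in\cL$ and a non-zero matrix $Y\in\cL^\perp$
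such that
\begin{equation}\label{eq:witness}
XY=0\qquad\text{and}\qquad YBY=0.
\end{equation}
Let $W_{k,n}\subseteq\Gr(k,\SSS^n)$ be the set of spaces that have a witness. The
first equality below is the main theorem of~\cite{JKW}.

\begin{thm}\label{thm:main}
We have $\NM_{k,n}=\Bad_{k,n}=W_{k,n}$. The real spaces that are both bad and
non-ML-maximal are Zariski dense in this variety.
\end{thm}

For $0<s<n$, let $D_s\subset\SSS^n$ be the variety of matrices of rank at most
$s$. Its \emph{coisotropic variety} $\Ch(D_s)\subseteq\Gr(k,\SSS^n)$ is the
Zariski closure of the set of $\cL$ such that $\cL+T_XD_s\neq\SSS^n$ for some
$X\in\cL$ of rank $s$.

\begin{cor}[\cite{JS,JKW}]\label{cor:components}
The variety $\NM_{k,n}=\Bad_{k,n}$ is the union of the $\Ch(D_s)$ with
$\binom{n-s+1}{2}<k\le\binom{n+1}{2}-\binom{s+1}{2}$.
\end{cor}

For $s$ in this range, $\Ch(D_s)$ is a hypersurface~\cite[Corollary~6]{Ko}. Thus
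one also recovers the ML-maximality of generic spaces.

\begin{rem}
The proof in~\cite{JKW} is the only earlier one that we know. It relies on the
decomposition of $\Bad_{k,n}$ by Jiang and Sturmfels~\cite{JS}, on Pataki's
characterization of bad spaces, and on the duality of coisotropic varieties. It
then expands adjugates along power series perturbations, with a separate analysis
of a case with $k=3$. Our proof of Theorem~\ref{thm:main} needs none of these
steps. The gain comes from using the two equations~\eqref{eq:witness} together.
Both are easy to derive from either kind of degeneration, and both survive when
the rank of $Y$ is lowered.

Several ingredients have precedents. The equation $XY=0$ is used in
\cite[Section~4]{JS} and \cite[Section~4]{JKW}. In \cite[Section~5]{JKW} one finds
the idea of lowering the rank of $Y$, a relative of the equation $YBY=0$ for the
leading terms of adjugates, and the quadratic curves that we use in
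Lemma~\ref{lem:sufficient}. The proof of Lemma~\ref{lem:bad} is two steps of the
facial reduction of Borwein and Wolkowicz~\cite{BW}. That lemma, and the badness
assertion in Lemma~\ref{lem:sufficient}, are small parts of the exact certificates
of badness in \cite{Pat,LP,PT}. We prove all of these ingredients directly.
\end{rem}

Section~\ref{sec:ml} contains the proof of Theorem~\ref{thm:criterion}. Three
lemmas in Section~\ref{sec:conditions} lead to Theorem~\ref{thm:main} and its
corollary in Section~\ref{sec:proof}, and Section~\ref{sec:example} gives
examples.

\section{The maximum likelihood degree}\label{sec:ml}

The ML-degree of a regular space $\cL$ counts the complex critical points on $\cL$
of $X\mapsto\log\det X-\tr(SX)$, where $S\in\SSS^n$ is generic. These are the
invertible $X\in\cL$ with $\pi(X^{-1})=\pi(S)$. The variety $V=\cL^{-1}$ is an
irreducible cone of dimension $k$. Its invertible elements are the inverses of
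those of $\cL$, and its non-invertible elements form a subvariety of smaller
dimension, which a generic fiber of $\pi$ avoids. So, as in
\cite[Section~2]{AGKMS}, the ML-degree is the number $e$ of points in a generic
fiber of
\[
\pi|_V=(z_1,\dots,z_k)\colon V\longrightarrow\cL^*\cong\CC^k .
\]
We compare $e$ with $d=\deg\PP V$ by the standard device of projecting onto a
hypersurface.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $V\cap\cL^\perp=\{0\}$, then $\pi$ induces a finite morphism
$\PP V\to\PP^{k-1}$ under which hyperplanes pull back to hyperplane sections. Its
degree is therefore $d$. Its fiber over $[z]$ is in bijection with the fiber of
$\pi|_V$ over $z$, so $e=d$.

Now let $0\ne Y\in V\cap\cL^\perp$. We must show $e<d$, so we may assume that
$\pi|_V$ is dominant. Then $e=[\CC(V):\CC(z_1,\dots,z_k)]$. A general linear form
$w$ on $\SSS^n$ is a primitive element of this extension and satisfies
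$w(Y)\neq0$. The image of $(\pi,w)\colon V\to\CC^{k+1}$ is dense in the zero set
of an irreducible homogeneous polynomial $F(z,w)$, and $\deg_wF=e$. Since
$F(0,w(Y))=0$, the monomial $w^{\deg F}$ does not occur in $F$. Hence $e<\deg F$.
Finally, the preimage in $\SSS^n$ of a general line in $\CC^{k+1}$ is an affine
subspace that meets $V$ in a finite set of at least $\deg F$ points. B\'ezout's
inequality gives $\deg F\le d$.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:conditions}

We first show that either kind of degeneration produces a witness. Limits in this
section are taken in the Euclidean topology.

\begin{lemma}\label{lem:nm}
Every non-ML-maximal space $\cL$ has a witness.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:criterion} there is a non-zero $Y\in\cL^{-1}\cap\cL^\perp$.
The Zariski and Euclidean closures of a constructible set agree, so $Y=\lim Y_j$
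for invertible matrices $Y_j$ with $Y_j^{-1}\in\cL$. Passing to a subsequence, we
may assume that the points $[Y_j^{-1}]$ converge to some $[X]\in\PP\cL$. Write
$\cL=\CC X\oplus\cL'$. For large $j$, a multiple of $Y_j^{-1}$ has the form
$X+R_j$ with $R_j\in\cL'$ and $R_j\to0$. Thus
\begin{equation}\label{eq:inverse}
(X+R_j)\,Y_j=\lambda_jI_n\qquad\text{with }\lambda_j\in\CC\setminus\{0\}.
\end{equation}
In the limit, $XY$ is a scalar matrix. Its trace is zero, so $XY=0$, and $YX=0$ by
transposition. In particular $X$ is not invertible, so $R_j\neq0$. Along a further
subsequence, $R_j/\|R_j\|$ converges to a non-zero $B\in\cL'$.

Multiplying \eqref{eq:inverse} on the left by $Y$ gives $YR_jY_j\in\CC Y$. Divide
by $\|R_j\|$ and pass to the limit to get $YBY=\mu Y$ for some $\mu\in\CC$. If
$\mu\ne0$, then $\mu^{-1}BY$ is a non-zero idempotent and so has non-zero trace,
contrary to $Y\in\cL^\perp$. Hence $YBY=0$.
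\end{proof}

\begin{lemma}\label{lem:bad}
Every bad space $\cL$ has a witness.
\end{lemma}

\begin{proof}
We work over $\RR$ and use the separation theorem in the following form: if a
point $z$ of a finite-dimensional vector space lies outside a non-empty convex
cone, closed or not, then some non-zero linear form is non-negative on the cone
and non-positive at $z$.

Let $K=\pi(\SSS^n_+)$, and choose $Z_j\in\SSS^n_+$ with $\pi(Z_j)\to z\notin K$.
The $Z_j$ have no convergent subsequence, so $\|Z_j\|\to\infty$. A limit point $Y$
of $Z_j/\|Z_j\|$ is then a non-zero element of $\SSS^n_+\cap\cL^\perp$.

Separating $z$ from $K$ gives a non-zero $X\in\cL_\RR$ with $z(X)\le0$ and
$\tr(XZ)\geq0$ for all $Z\in\SSS^n_+$. Thus $X\in\SSS^n_+$, and $z(X)=0$ by
continuity. As $X$ and $Y$ are positive semidefinite and $\tr(XY)=0$, we have
$XY=0$.

Next we separate $z$ from $K\cap H$ inside the hyperplane
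$H=\{u\in\cL_\RR^*\mid u(X)=0\}$. This gives a matrix
$B\in\cL_\RR\setminus\RR X$ with $u(B)\ge0$ for all $u\in K\cap H$. Taking
$u=\pi(vv^T)$, we find $v^TBv\ge0$ for all $v\in\ker X$. Since $\ker X$ contains
$\im Y=\im Y^{1/2}$, the matrix $Y^{1/2}BY^{1/2}$ is positive semidefinite. Its
trace is $\tr(BY)=0$, so it vanishes. Hence $YBY=0$.
\end{proof}

The next condition forces both kinds of degeneration at once. Given $0<r<n$, we
divide matrices into blocks of sizes $n-r$ and $r$. We write $\overline M\in\SSS^r$
for the lower-right block of $M$, and $\overline\cL=\{\overline M\mid M\in\cL\}$.
The traceless matrices in $\SSS^r$ form the hyperplane $I_r^\perp$.

\begin{lemma}\label{lem:sufficient}
Let $\cL$ be a real space with $\overline\cL=I_r^\perp$ that contains real
matrices
\[
X=\begin{bmatrix}A&0\\0&0\end{bmatrix}\quad\text{and}\quad
B=\begin{bmatrix}*&E\\E^T&0\end{bmatrix},
\]
where $A$ is positive definite and $E\ne0$. Then $\cL$ is bad, regular and
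non-ML-maximal.
\end{lemma}

\begin{proof}
Put $Y=\diag(0,I_r)$, which lies in $\cL^\perp$. For $t>0$ the matrix
\[
Z_t=\frac1t\begin{bmatrix}tE\\I_r\end{bmatrix}
\begin{bmatrix}tE\\I_r\end{bmatrix}^T
=\begin{bmatrix}tEE^T&E\\E^T&0\end{bmatrix}+\frac1t\,Y
\]
is positive semidefinite. Since $\pi(Y)=0$, the points $\pi(Z_t)$ have a limit $z$
as $t\to0$, with $z(X)=0$ and $z(B)=2\tr(E^TE)>0$. But any $Z\in\SSS^n_+$ with
$\tr(XZ)=0$ satisfies $XZ=0$, so it vanishes outside the lower-right block and has
$\tr(BZ)=0$. Hence $z\notin\pi(\SSS^n_+)$, and $\cL$ is bad.

Let $\mu=\frac1r\tr(E^TA^{-1}E)>0$. As $\overline\cL=I_r^\perp$, some $C\in\cL$ has
$\overline C=E^TA^{-1}E-\mu I_r$. With $G_t=\diag(I_{n-r},t^{-1}I_r)$, we have
\[
M_t:=G_t\,(X+tB+t^2C)\,G_t\;\longrightarrow\;
M_0:=\begin{bmatrix}A&E\\E^T&\overline C\end{bmatrix}\qquad(t\to0).
\]
The Schur complement of $A$ in $M_0$ is $-\mu I_r$. So $M_0$ is invertible, and the
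lower-right block of $M_0^{-1}$ is $-\mu^{-1}I_r$. Therefore $X+tB+t^2C$ is
invertible for small $t\neq0$, and since $tG_t\to Y$,
\[
t^2(X+tB+t^2C)^{-1}=(tG_t)\,M_t^{-1}\,(tG_t)\;\longrightarrow\;
YM_0^{-1}Y=-\mu^{-1}Y .
\]
Thus $Y\in\cL^{-1}\cap\cL^\perp$, and $\cL$ is non-ML-maximal by
Theorem~\ref{thm:criterion}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cZ\subseteq\Gr(k,\SSS^n)$ be the Zariski closure of the set of real spaces
that are both bad and non-ML-maximal.

A matrix $g\in\GL_n(\CC)$ acts by the congruence $\cL\mapsto g\cL g^T$, under which
$\cL^\perp$ and $\cL^{-1}$ transform by $Y\mapsto g^{-T}Yg^{-1}$. Witnesses are
carried to witnesses. Real $g$ preserve $\SSS^n_+$, so they preserve badness as
well as non-ML-maximality. Hence $\cZ$ is stable under $\GL_n(\RR)$, and therefore
under its Zariski closure $\GL_n(\CC)$.

\begin{prop}\label{prop:dense}
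$W_{k,n}\subseteq\cZ$.
\end{prop}

\begin{proof}
Let $\cL\in W_{k,n}$, and choose a witness $(X,B,Y)$ with $r=\rank Y$ minimal. Then
$0<r<n$, and after a congruence $Y=\diag(0,I_r)$. The conditions on a witness now
say that $X$ vanishes outside the upper-left block, that $\overline B=0$, and that
$\overline\cL\subseteq I_r^\perp$. We claim that
\begin{equation}\label{eq:onto}
\overline\cL=I_r^\perp .
\end{equation}
Otherwise the annihilator of $\overline\cL$ in $\SSS^r$ contains a non-scalar
matrix $Z$. If $\lambda$ is an eigenvalue of $Z$, then
$(X,B,\diag(0,Z-\lambda I_r))$ is a witness that contradicts the minimality of $r$.

Consider the vector space $P$ of all $k$-tuples $(X',B',C'_3,\dots,C'_k)$ in
$\SSS^n$ of the shape
\[
X'=\begin{bmatrix}A&0\\0&0\end{bmatrix},\qquad
B'=\begin{bmatrix}*&E\\E^T&0\end{bmatrix},\qquad
\tr\overline{C'_i}=0 .
\]
Let $U\subseteq P$ be the Zariski open set of linearly independent tuples whose
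lower-right blocks span $I_r^\perp$. By \eqref{eq:onto}, any basis of $\cL$ that
begins with $X,B$ belongs to $U$. Let $\Omega\subset P$ be the set of real tuples
with $A$ positive definite and $E\neq0$. It is a non-empty Euclidean open subset
of the real points of $P$, so it is Zariski dense in $P$. Hence $\Omega\cap U$ is
Zariski dense in $U$.

Taking spans defines a morphism $U\to\Gr(k,\SSS^n)$. It maps $\Omega\cap U$ into
$\cZ$ by Lemma~\ref{lem:sufficient}, and so it maps all of $U$ into $\cZ$. In
particular $\cL\in\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equations \eqref{eq:witness} say that $MY=0$ for all $M\in\langle X\rangle$ and
$YMY=0$ for all $M\in\langle X,B\rangle$. Together with $Y\in\cL^\perp$, these are
closed conditions on the flag $\langle X\rangle\subset\langle X,B\rangle\subseteq\cL$
and the point $[Y]\in\PP\SSS^n$. So $W_{k,n}$ is the image of a projective variety,
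and is Zariski closed. Lemmas~\ref{lem:nm} and~\ref{lem:bad} and
Proposition~\ref{prop:dense} now give
\[
\NM_{k,n}\cup\Bad_{k,n}\;\subseteq\;W_{k,n}\;\subseteq\;\cZ\;\subseteq\;
\NM_{k,n}\cap\Bad_{k,n}.\qedhere
\]
\end{proof}

Corollary~\ref{cor:components} could now be quoted from the description of
$\Bad_{k,n}$ in~\cite{JS}. We derive it from witnesses instead.

\begin{proof}[Proof of Corollary~\ref{cor:components}]
At a matrix $X$ of rank $s$ we have $T_XD_s=\{GX+XG^T\mid G\in\CC^{n\times n}\}$,
with annihilator $\{Y\in\SSS^n\mid XY=0\}$. So $\Ch(D_s)$ is the closure of the set
of $\cL$ for which $XY=0$ for some $X\in\cL$ of rank $s$ and some non-zero
$Y\in\cL^\perp$.

Take such $\cL,X,Y$, and suppose $\binom{n-s+1}{2}<k$. After a congruence,
$Y=\diag(0,I_r)$ with $r\le n-s$. The kernel of the map $\cL\to I_r^\perp$,
$M\mapsto\overline M$, contains $X$ and has dimension at least
$k-\binom{r+1}{2}+1\ge2$. Any $B$ in this kernel that is independent of $X$
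completes a witness. Thus $\Ch(D_s)\subseteq W_{k,n}$.

Conversely, let $\cL\in W_{k,n}$. Consider the integers $s$ for which there are
non-zero $X\in\cL$ and $Y\in\cL^\perp$ with
\begin{equation}\label{eq:admissible}
XY=0,\qquad \rank X\le s\le n-\rank Y,\qquad \tbinom{n-s+1}{2}<k .
\end{equation}
For a witness of minimal rank $r$, equation \eqref{eq:onto} and
$\overline X=\overline B=0$ give $k-2\ge\binom{r+1}{2}-1$, so $n-r$ is such an
integer. Let $s$ be the smallest one, with matrices $X,Y$ as in
\eqref{eq:admissible}. Choose an $s$-dimensional space $Q$ with
$\im X\subseteq Q\subseteq\ker Y$, and let $\mathcal S\cong\SSS^s$ be the space of
symmetric matrices with image in $Q$. Every $X'\in\mathcal S$ has $X'Y=0$.
Replacing $X$, in a basis of $\cL$, by nearby matrices of rank $s$ in $\mathcal S$
shows that $\cL\in\Ch(D_s)$.

It remains to exclude $k>\binom{n+1}{2}-\binom{s+1}{2}$. In that case $\cL$ and
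$\mathcal S$, which both lie in the hyperplane $Y^\perp$, meet in dimension at
least two. So $s\ge2$, and $\cL\cap\mathcal S$ contains a non-zero matrix of rank
at most $s-1$. Moreover,
\[
k>\tbinom{n+1}{2}-\tbinom{s+1}{2}=\tbinom{n-s+1}{2}+s(n-s)\ge\tbinom{n-s+2}{2}.
\]
Hence \eqref{eq:admissible} can be satisfied with $s-1$, a contradiction.
\end{proof}

\section{Example: pencils and nets of conics}\label{sec:example}

Let $n=3$ and $k\in\{2,3\}$. A witness of minimal rank $r$ satisfies
$\binom{r+1}{2}<k$, so $Y=vv^T$ for some $v\in\CC^3$. For such $Y\in\cL^\perp$ the
equation $YBY=0$ holds for all $B\in\cL$. Thus $\cL\in\NM_{k,3}$ if and only if the
conics in $\cL$ have a common point $[v]$ at which one of them is singular.

The net $\langle x_1^2,x_2^2,x_3^2\rangle$ has no base point, so it lies outside
$\NM_{3,3}$, as observed in \cite[Section~4]{JKW}. Yet the matrices $X\in\cL$ of
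$x_1^2$ and $Y\in\cL^\perp$ of $x_2x_3$ satisfy $XY=0$. So the second equation in
\eqref{eq:witness} cannot be omitted.

The pencil $\langle x_1^2,\,x_2^2+x_3^2\rangle$ has a witness with $v=(0,1,i)^T$. It
is ML-maximal, since $\cL^{-1}=\cL$ meets $\cL^\perp$ only in $0$. It is not bad,
since $\pi(\SSS^3_+)$ is a closed quadrant. So the converses of Lemmas~\ref{lem:nm}
and~\ref{lem:bad} fail, and the passage to closures in Theorem~\ref{thm:main} is
needed.

\end{document}
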